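\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{question}[theo]{Question}
\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}

\def\PP{\mathbf{P}}
\def\OO{\mathcal{O}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\I{\mathcal{I}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\ch}{ch}

\title{Mukai's program for Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mukai's program reconstructs a $K3$ surface from the Brill-Noether theory of a curve lying on it. It has been carried out for surfaces of Picard number one, and Arbarello asked whether an Enriques surface can likewise be reconstructed from a Prym curve section. We give such a reconstruction for every Enriques surface and every smooth ample curve on it whose $\phi$-invariant is at least $20$. It follows from a version of Mukai's program in odd genus that holds for $K3$ surfaces of any Picard number. Depending on the curve, the surface is either a Fourier-Mukai partner of a rank $2$ Brill-Noether locus, or the resolution of the syzygy scheme of a special linear series.
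\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Mukai's program, formulated in \cite{Mu2}, \cite{Mu3}, predicts that a $K3$ surface $X$ can be recovered from a curve $\Gamma\subseteq X$ of large genus in two steps. A Brill-Noether locus of vector bundles on $\Gamma$ should be a second $K3$ surface, and $X$ should be a moduli space of sheaves on it. Mukai proved this in genus $11$. Arbarello, Bruno and Sernesi \cite{ABS} treated general $K3$ sections of genus at least $15$ and congruent to $3$ modulo $4$. Using wall-crossing, Feyzbakhsh \cite{Fe1}, \cite{Fe2} established the program in genus $11$ and in all genera at least $13$ when $\Pic(X)=\mathbb Z\cdot \Gamma$. Her method was applied to non-primitive curves, still in Picard number one, in \cite{CLW}.

\vskip 4pt

Let now $S$ be a complex Enriques surface and $C\subseteq S$ a smooth ample curve of genus $g$. It carries the non-trivial $2$-torsion point $\eta:=K_{S|C}$, and its positivity is measured by the invariant
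$$\phi(C):=\min\bigl\{|C\cdot f| : 0\neq f\in \Num(S),\ f^2=0\bigr\}.$$
Ciliberto, Dedieu, Galati and Knutsen \cite{CDGK} proved that for $\phi\geq 3$ the map $(S,C)\mapsto [C,\eta]\in \mathcal R_g$ is generically injective on all but finitely many components of the moduli space of pairs. They record in the introduction of \cite{CDGK} the question, due to Arbarello, of finding an analogue of Mukai's program that reconstructs $S$ explicitly from $[C,\eta]$. The \'etale double cover $\Gamma\rightarrow C$ defined by $\eta$ lies on the $K3$ cover of $S$. Since this cover has Picard number at least $10$, none of the results above applies to it.

\vskip 4pt

We answer Arbarello's question when $\phi(C)\geq 20$. To a smooth curve $\Gamma$ of genus $2s+1$ we attach the Brill-Noether loci
\begin{align*}
W(\Gamma)&:=\bigl\{A\in \Pic(\Gamma): \deg A\leq 2s,\ h^0(\Gamma,A)\geq \tfrac{s}{2}+1\bigr\},\\
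T(\Gamma)&:=\bigl\{F \mbox{ semistable of rank } 2: \deg F=4s,\ h^0(\Gamma,F)\geq s+2\bigr\}.
\end{align*}
The second one is given its reduced structure inside the moduli space of semistable bundles. For a line bundle $A$, let $I_{\Gamma,A}(2)$ be the kernel of $\Sym^2H^0(A)\rightarrow H^0(A^{\otimes 2})$. Let $U_A\subseteq I_{\Gamma,A}(2)$ be the smallest subspace such that
$$\mathrm{Ker}\bigl\{H^0(A)\otimes I_{\Gamma,A}(2)\rightarrow \Sym^3H^0(A)\bigr\}\subseteq H^0(A)\otimes U_A.$$
The \emph{syzygy scheme} $\Syz(\Gamma,A)\subseteq \PP\bigl(H^0(A)^{\vee}\bigr)$ is the scheme cut out by the quadrics in $U_A$.

\begin{theo}\label{theoK3}
Let $X$ be a complex $K3$ surface and $\Gamma\subseteq X$ a smooth ample curve of genus $2s+1$, where $s\geq 200$. Assume that every elliptic pencil on $X$ has degree at least $20$ on $\Gamma$.
\begin{itemize}
\item[\rm (i)] Suppose $W(\Gamma)=\emptyset$. Then $T(\Gamma)$ is a smooth $K3$ surface, and its points are stable bundles with canonical determinant. Let $\F$ be a universal bundle on $\Gamma\times T(\Gamma)$, twisted by a class $\alpha\in \mathrm{Br}(T(\Gamma))$, and let $\F_p$ be its restriction to $\{p\}\times T(\Gamma)$. Then $X$ is the moduli space of simple $\alpha$-twisted sheaves $\G$ on $T(\Gamma)$ such that
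$$\G\cong \F_p \ \mbox{ for some } p\in \Gamma, \quad \mbox{or} \quad \Ext^*(\F_p,\G)=0 \ \mbox{ for all } p\in \Gamma.$$
The inclusion $\Gamma\subseteq X$ is the map $p\mapsto \F_p$.
\item[\rm (ii)] Suppose $W(\Gamma)\neq\emptyset$, and let $A\in W(\Gamma)$ have minimal Clifford index. Then $\Syz(\Gamma,A)$ is a normal surface and $X$ is its minimal resolution. The inclusion $\Gamma\subseteq X$ is the lift of the map given by $|A|$.
\end{itemize}
\end{theo}

Both the alternative and the two constructions depend on the curve alone. The hypothesis on elliptic pencils holds, for instance, whenever $\Gamma$ has gonality at least $20$.

\begin{theo}\label{theoEnr}
Let $C$ be a smooth ample curve of genus $g$ on an Enriques surface $S$, with $\phi(C)\geq 20$, and let $\Gamma\rightarrow C$ be the double cover defined by $\eta=K_{S|C}$. Then the construction of Theorem \ref{theoK3}, applied to $\Gamma$ with $s=g-1$, produces the $K3$ cover $X$ of $S$. The involution of $\Gamma$ induces an involution of $X$, whose quotient is $S$. In particular, among pairs with $\phi\geq 20$, the pair $(S,C)$ is determined by $[C,\eta]$.
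\end{theo}

Neither $S$ nor $C$ is assumed to be general. The constant $20$ comes from our estimates, and the polarizations with small $\phi$ in the range of \cite{CDGK} are not covered here.

\vskip 4pt

The main step is carried out in Section \ref{secbundles}. To a rank $2$ bundle $F$ on $\Gamma$ with at least $s+2$ sections we attach a sheaf $G$ on $X$, by the construction of Lazarsfeld \cite{La}. We show that the part of $G$ having large slope is a sheaf of rank $2$ whose Euler characteristic is at least $h^0(F)$. The idea of bounding $h^0(F)$ through a Harder-Narasimhan filtration constrained by the semistability of $F$ is due to Feyzbakhsh, and Lemma \ref{lewall} is a counterpart, for slope stability, of her bound on the first wall in \cite{Fe1}. In Picard number one the degrees of the factors are multiples of $\Gamma^2$, so there are very few factors. In general there may be many, of small degree, and we have to control their total contribution.

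\vskip 4pt

In Section \ref{secfirst} we deduce that if $W(\Gamma)=\emptyset$, then each bundle in $T(\Gamma)$ extends uniquely to $X$. Part (i) then follows from the Fourier-Mukai equivalence of \cite{Mu1}, \cite{Ca}. In Section \ref{secsecond} we apply the same result to $A\oplus A$ and prove part (ii). Enriques surfaces are treated in Section \ref{secenriques}, and in Section \ref{secmisc} we show that both cases occur for them.

\section{Rank $2$ bundles with many sections on a $K3$ section}\label{secbundles}

Throughout Sections \ref{secbundles}--\ref{secsecond}, the pair $(X,\Gamma)$ is as in Theorem \ref{theoK3}. We set $H:=\OO_X(\Gamma)$, thus $H^2=4s$, and we regard sheaves on $\Gamma$ as sheaves on $X$. The hypotheses imply that for $D\in \Pic(X)$
\begin{equation}\label{eq20}
D^2\geq 0 \ \mbox{ and } \ D\cdot H>0 \ \Longrightarrow \ D\cdot H\geq 20.
\end{equation}
Indeed, $h^0(D)\geq 2$. The moving part of $|D|$ is either composed with an elliptic pencil, or has square at least $2$, hence degree at least $\sqrt{8s}\geq 40$ by the Hodge Index Theorem.

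\vskip 4pt

For a sheaf $Q$ on $X$ we use the additive invariants
$$r:=\mathrm{rk}(Q),\qquad d:=c_1(Q)\cdot H,\qquad t:=\chi(Q)-r=r+\ch_2(Q),\qquad x:=\frac d4-r,$$
and the slope $\mu:=d/r$. The Mukai vector of $Q$ is $(r,c_1,t)$. Note that $x>0$ if and only if $\mu>4$. We write $a^+:=\max(a,0)$. If $Q$ is torsion free and $\mu$-semistable, the Bogomolov inequality and the Hodge Index Theorem give
\begin{equation}\label{eqbog}
\ch_2(Q)\leq \frac{r\mu^2}{8s}.
\end{equation}
If $Q$ is $\mu$-stable, then it is simple, so $\chi(Q,Q)\leq 2$. This is Mukai's inequality
\begin{equation}\label{eqmukai}
rt\leq \frac{c_1(Q)^2}{2}+1\leq \frac{d^2}{8s}+1.
\end{equation}

\subsection{The universal extension and its subsheaves}

We call a rank $2$ bundle $F$ on $\Gamma$ \emph{admissible} if $\chi(F')\leq 0$ for every subsheaf $F'\subseteq F$, and if $F^{\vee}\otimes K_{\Gamma}$ is generically generated by its sections. We fix such a bundle. Since $\Ext^1_X(F,\OO_X)\cong H^1(F)^{\vee}$, there is a universal extension
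\begin{equation}\label{eqG}
0\longrightarrow H^1(F)\otimes \OO_X\longrightarrow G\longrightarrow F\longrightarrow 0,
\end{equation}
and one has
$$d(G)=8s,\qquad t(G)=h^0(F).$$

\begin{lemm}\label{leG}
The sheaf $G$ is torsion free, and all its Harder-Narasimhan slopes are positive. It is locally free if $F^{\vee}\otimes K_{\Gamma}$ is globally generated.
\end{lemm}

\begin{proof}
By (\ref{eqG}), the sheaf $G$ has homological dimension at most $1$, and $\mathcal{E}xt^1(G,\OO_X)$ is the cokernel of the evaluation map of $\mathcal{E}xt^1(F,\OO_X)=F^{\vee}\otimes K_{\Gamma}$. Thus $G$ is locally free away from the finite support of this cokernel, and it has no subsheaf of finite length.

A torsion free quotient $Q\neq 0$ of $G$ is generically generated by sections, so $d(Q)\geq 0$. If equality holds, then $Q^{\vee\vee}$ is trivial, because $H$ is ample. This is impossible, since the universality of (\ref{eqG}) gives $\Hom(G,\OO_X)=0$.
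\end{proof}

\begin{lemm}\label{lewall}
Let $G'\subseteq G$ be a subsheaf with positive Harder-Narasimhan slopes. Let $F'$ be its image in $F$, and let $\rho\leq \min(r(G'),2)$ be the rank of $F'$ on $\Gamma$. Then
$$d(G')\leq 4\rho s \qquad \mbox{and}\qquad t(G')+x(G')\leq \rho s.$$
\end{lemm}

\begin{proof}
The kernel $N$ of $G'\rightarrow F'$ is a subsheaf of a trivial bundle. Its slopes are therefore non-positive, and $d(N)=d(G')-4\rho s\leq 0$. Let $N'\subseteq N$ be the term of the Harder-Narasimhan filtration collecting the slopes in $[-2s,0]$, and set $N'':=N/N'$. By (\ref{eqbog}),
$$\ch_2(N')\leq -\frac{d(N')}{4}.$$

The sheaf $B:=G'/N'$ is an extension of $F'$ by $N''$. Its torsion subsheaf $B_0$ injects into $F$, so $\ch_2(B_0)=\chi(B_0)\leq 0$. The sheaf $B/B_0$ is a quotient of $G'$, hence has positive slopes. Multiplication by the equation of $\Gamma$ embeds $(B/B_0)(-H)$ into $N''$, which has the same rank and slopes less than $-2s$. Thus the slopes of $B/B_0$ lie in $(0,2s)$, and (\ref{eqbog}) gives
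$$\ch_2(B)\leq \ch_2(B/B_0)\leq \frac{s}{2}\,r(N'')\leq -\frac{d(N'')}{4}.$$
Adding up, we find $\ch_2(G')\leq \rho s-d(G')/4$. Since $t+x=\ch_2+d/4$, this is the claim.
\end{proof}

\begin{lemm}\label{lehull}
In the situation of Lemma \ref{lewall}, assume that $G'$ is saturated in $G$ and that $\rho=r(G')$. Let $n$ be the colength of $G'$ in $E:=G'^{\vee\vee}$. Then $F'$ is a subsheaf of colength $n$ in $E_{|\Gamma}$. In particular, $n\geq d(G')-2\rho s$.
\end{lemm}

\begin{proof}
The kernel $N$ is now saturated in $H^1(F)\otimes\OO_X$, hence locally free. It contains $G'(-H)$ and has the same first Chern class. Therefore $N=E(-H)$ as subsheaves of $E$, and $F'=G'/N\subseteq E_{|\Gamma}$. Finally, $0\geq \chi(F')=d(G')-2\rho s-n$.
\end{proof}

\subsection{The part of large slope}

We refine the Harder-Narasimhan filtration of $G$ to a filtration $0\subset G_1\subset G_2\subset\cdots\subset G$ whose factors are torsion free and $\mu$-stable, with non-increasing slopes. Lemma \ref{lewall} applies to each $G_j$. We call a factor \emph{small} if its slope is at most $s$. We denote by $L\subseteq G$ the term collecting the factors of slope greater than $s$.

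\begin{lemm}\label{lesmall}
Consider a small factor, with invariants $r,d,t,x,\mu$.
\begin{itemize}
\item[\rm (i)] If $t\geq 1$ and $r\leq 4$, then $x\geq 4$.
\item[\rm (ii)] If $t\geq 1$ and $r\geq 5$, then $t\leq \frac{5}{8s}(d+x\mu)$.
\item[\rm (iii)] In all cases, $t\leq \frac{5d}{8s}+\bigl(\frac14+\frac{\mu}{2s}\bigr)x^+$.
\end{itemize}
\end{lemm}

\begin{proof}
(i) If $r=1$, then $c_1^2\geq 0$ by (\ref{eqmukai}), so $d\geq 20$ by (\ref{eq20}). If $2\leq r\leq 4$, then (\ref{eqmukai}) gives $d^2\geq 8s$, so $d\geq 40$.

(ii) We have $\frac45 rt\leq rt-1\leq \frac{d^2}{8s}$, and $\frac{d^2}{4r}=d+x\mu$.

(iii) We may assume $t\geq 1$. For $r\geq 5$ the bound follows from (ii), as $\mu\leq s$. For $r\leq 4$, inequality (\ref{eqmukai}) gives $t\leq \frac{1}{2s}(d+x\mu)+1$, and $1\leq x/4$ by (i).
\end{proof}

\begin{prop}\label{promain}
Let $F$ be an admissible bundle with $h^0(F)\geq s+2$. Then $L$ has rank $2$, its image in $F$ has rank $2$, and $\chi(L)\geq h^0(F)$.
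\end{prop}

\begin{proof}
Let $e$, $\tau$ and $y$ be the sums of $d$, $t$ and $x^+$ respectively over all small factors. Let $\tau_0$ be the sum of $t$ over the factors of slope at most $4$. Thus $e=8s-d(L)$ and
\begin{equation}\label{eqtL}
t(L)=h^0(F)-\tau\geq s+2-\tau.
\end{equation}
By Lemma \ref{lesmall} (iii),
\begin{equation}\label{eqtau}
\tau_0\leq \frac{5e}{8s},\qquad \tau\leq \frac{5e}{8s}+\frac34\, y.
\end{equation}
The term of the filtration collecting the slopes greater than $4$ has $t=h^0(F)-\tau_0$ and $x=x(L)+y$. Applying Lemma \ref{lewall} to it, we get
\begin{equation}\label{eqy}
0\leq y\leq s-2-x(L)+\tau_0.
\end{equation}

\noindent\emph{Step 1: the rank of $L$ is $2$.} As $e\leq 8s$, the inequalities (\ref{eqtL})--(\ref{eqy}) imply
\begin{equation}\label{eqrough}
x(L)\leq s+3 \qquad\mbox{and}\qquad t(L)-\frac34\,x(L)\geq \frac{s-21}{4}.
\end{equation}
In particular $L\neq 0$. Suppose $r(L)=1$. If $d(L)\leq 2s$, then $t(L)\leq x(L)+2$ by (\ref{eqmukai}), and $x(L)\leq \frac s2-1$. If $d(L)>2s$, then $t(L)\leq s-x(L)$ by Lemma \ref{lewall}, and $x(L)>\frac s2-1$. In both cases
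$$t(L)-\frac34\,x(L)\leq \frac s8+\frac74,$$
which contradicts (\ref{eqrough}).

Suppose $r:=r(L)\geq 3$. List the slopes of the factors of $L$ as $s+z_1,\ldots,s+z_r$, each being repeated as many times as the rank of its factor. The $z_i$ are positive, and by (\ref{eqrough}) their sum $z$ satisfies
$$z\leq 4s+12-r(s-4)\leq s+24.$$
From (\ref{eqmukai}) we have $t(L)\leq r+\sum_i \frac{(s+z_i)^2}{8s}$, hence
$$t(L)-\frac34\,x(L)\leq -r\Bigl(\frac{s}{16}-\frac74\Bigr)+\frac{z}{16}+\frac{z^2}{8s}\leq \frac{51}{4}+\frac{72}{s}<14.$$
This again contradicts (\ref{eqrough}).

\vskip 4pt

\noindent\emph{Step 2: one has $\tau\leq 2$.} Let $\mu_1\geq \mu_2>s$ be the slopes of $L$, repeated as above. Set $\ell_i:=(2s-\mu_i)^+<s$. Then $\ell:=\ell_1+\ell_2$ is an integer and $d(L)\geq 4s-\ell$. Using $s\geq 200$ and (\ref{eqy}), we obtain
\begin{equation}\label{eqell}
\frac{5e}{8s}\leq \frac52+\frac{\ell}{320},\qquad y\leq \tau_0+\frac{\ell}{4}.
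\end{equation}
We claim that
$$t(L)\leq 2+\frac{(2s-\ell_1)^2}{8s}+\frac{(2s-\ell_2)^2}{8s}.$$
If $\mu_1\leq 2s$, this follows from (\ref{eqmukai}). If $\mu_2\geq 2s$, Lemma \ref{lewall} gives $t(L)\leq 2s-x(L)\leq s+2$. If $\mu_1>2s>\mu_2$, the same lemma gives $t(G_1)\leq \frac s2+1$, and we apply (\ref{eqmukai}) to $L/G_1$. The claim and (\ref{eqtL}) yield
\begin{equation}\label{eqlower}
\tau\geq \frac{\ell}{2}-\frac{\ell_1^2+\ell_2^2}{8s}.
\end{equation}

We now compare the upper and lower bounds. Since $\ell_i<s$, we get from (\ref{eqtau}), (\ref{eqell}) and (\ref{eqlower})
$$\frac{3\ell}{8}\leq \tau\leq \frac74\Bigl(\frac52+\frac{\ell}{320}\Bigr)+\frac{3\ell}{16},$$
so $\ell\leq 24$. Then $\frac{5e}{8s}\leq 2.575$, the integer $\tau_0$ is at most $2$, and $y\leq 2+\frac{\ell}{4}\leq 8$. Every small factor therefore has slope $4+4x/r\leq 36$. With this information, (\ref{eqlower}) and Lemma \ref{lesmall} (iii) give
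$$0.485\,\ell\leq \tau\leq 2.575+0.34\Bigl(2+\frac{\ell}{4}\Bigr)=3.255+0.085\,\ell.$$
Since $\ell$ and $\tau$ are integers, we find successively $\ell\leq 8$, then $\tau\leq 3$, then $\ell\leq 6$. Hence $y\leq \frac72$. By Lemma \ref{lesmall} (i), every small factor with $t\geq 1$ has rank at least $5$, and thus slope less than $7$. Lemma \ref{lesmall} (ii) finally gives
$$\tau\leq \frac{5(e+7y)}{8s}\leq \frac{5(4s+31)}{8s}<3.$$

It follows that $\chi(L)=h^0(F)-\tau+2\geq h^0(F)$. Moreover $t(L)\geq s$ and $x(L)>0$, so the image of $L$ in $F$ has rank $2$ by Lemma \ref{lewall}.
\end{proof}

\section{First case: the Brill-Noether locus is a $K3$ surface}\label{secfirst}

In this section we assume $W(\Gamma)=\emptyset$. We use this in the following form:

\vskip 4pt
($\ast$) \emph{There is no line bundle $D$ on $X$ with $0\leq D\cdot H\leq 2s$ and $\chi(D)\geq \frac s2+1$.}
\vskip 4pt

\noindent Indeed, such a $D$ is non-trivial, so $H^2(D)=0$. Also $H^0(D-H)=0$, hence $D_{|\Gamma}\in W(\Gamma)$.

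\subsection{Extending bundles from the curve to the surface}

Let $T$ be the moduli space of Gieseker semistable sheaves on $(X,H)$ with the isotropic Mukai vector $v:=(2,H,s)$. This vector is primitive, since $H/2$ would violate ($\ast$).

\begin{lemm}\label{lerestr}
Every $E\in T$ is $\mu$-stable and locally free. Its restriction $E_{|\Gamma}$ is stable and belongs to $T(\Gamma)$.
\end{lemm}

\begin{proof}
If $E$ is not $\mu$-stable, it is an extension of two torsion free sheaves of rank $1$ and degree $2s$. Since $\chi(E)=s+2$, the double dual of one of them violates ($\ast$). Thus $E$ is $\mu$-stable, and (\ref{eqmukai}) gives $2t(E^{\vee\vee})\leq 2s+1$. It follows that $E=E^{\vee\vee}$.

Suppose $E_{|\Gamma}$ has a quotient line bundle $B$ of degree at most $2s$. The bundle $E':=\mathrm{Ker}\{E\rightarrow B\}$ has $c_1(E')=0$ and $\ch_2(E')=s-2-\chi(B)\geq s-2$. By (\ref{eqbog}) it is not $\mu$-semistable, so there is an exact sequence
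$$0\longrightarrow \OO_X(D)\longrightarrow E'\longrightarrow \I_Z(-D)\longrightarrow 0,$$
with $Z$ finite and $D\cdot H>0$. Then $D^2\geq \ch_2(E')\geq s-2$, whereas $D\cdot H<2s$ by the stability of $E$. This violates ($\ast$), so $E_{|\Gamma}$ is stable. Lastly, $H^0(E(-H))=H^2(E)=0$ by stability, and therefore $h^0(E_{|\Gamma})\geq h^0(E)\geq s+2$.
\end{proof}

Since $v$ is primitive and isotropic, and all semistable sheaves are stable, $T$ is non-empty and is a smooth $K3$ surface, see \cite{Mu1} and \cite[Chapter 10]{Hu2}.

\begin{lemm}\label{leext}
Let $F$ be a semistable bundle of rank $2$ and degree $4s$ on $\Gamma$, with $h^0(F)\geq s+2$. Then $F$ is admissible, the associated sheaf $L$ belongs to $T$, and $L_{|\Gamma}\cong F$. Furthermore, $h^0(F)=s+2$.
\end{lemm}

\begin{proof}
Subsheaves of $F$ have $\chi\leq 0$ by semistability. The bundle $F^{\vee}\otimes K_{\Gamma}$ has at least $s+2$ sections. Its line subbundles have degree at most $2s$, hence at most $s+1$ sections by Clifford's theorem. Thus $F$ is admissible and Proposition \ref{promain} applies.

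Assume first that $L$ is not $\mu$-stable. Its factors are $G_1=\I_{Z_1}(D_1)$ and $L/G_1=\I_{Z_2}(D_2)$, where $Z_i$ has finite length $n_i$. Set $j_i:=D_i\cdot H-2s$, so that $j_2\leq j_1\leq 2s$ by Lemma \ref{lewall}. The colength of $L$ in $L^{\vee\vee}$ is at most $n_1+n_2$. Lemma \ref{lehull}, applied to $G_1$ and to $L$, gives $n_1\geq j_1$ and $n_1+n_2\geq j_1+j_2$. Hence $n_1+n_2\geq j_1^++j_2^+$. Set $D_i':=D_i$ if $j_i\leq 0$ and $D_i':=H-D_i$ otherwise. Then $0\leq D_i'\cdot H\leq 2s$ and $\chi(D_i')=\chi(D_i)-j_i^+$, so
$$\chi(D_1')+\chi(D_2')\geq \chi(L)\geq s+2.$$
This violates ($\ast$).

Thus $L$ and $E:=L^{\vee\vee}$ are $\mu$-stable. Let $n$ be the colength of $L$ in $E$, and $n'$ that of its image in $F$. Set $\xi:=H-c_1(E)$. Lemma \ref{lehull} gives $\xi\cdot H=n'-n$. Since $t(E)\geq s+n$, inequality (\ref{eqmukai}) for $E$ implies
\begin{equation}\label{eqxi}
n+n'\leq \frac{\xi^2}{2}+1.
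\end{equation}
The number $a:=|\xi\cdot H|$ is at most $4s$, because $0<d(L)\leq 8s$. By (\ref{eqxi}) we have $a\leq \frac{a^2}{8s}+1\leq \frac a2+1$, so $a\leq 2$. In view of (\ref{eq20}) and the Hodge Index Theorem, either $\xi=0$ or $\xi^2<0$. In the second case (\ref{eqxi}) forces $\xi^2=-2$ and $n=n'=0$. Then $\xi$ or $-\xi$ is effective of degree $0$, which is absurd.

Therefore $\xi=0$ and $n=n'$, and (\ref{eqxi}) gives $n=n'=0$. We conclude that $L=E$ and $E_{|\Gamma}\cong F$. By (\ref{eqmukai}) we have $t(E)\leq s$, hence $s+2\leq h^0(F)\leq \chi(E)\leq s+2$.
\end{proof}

\begin{prop}\label{proiso}
Restriction to $\Gamma$ is an isomorphism $T\rightarrow T(\Gamma)$.
\end{prop}

\begin{proof}
By Lemmas \ref{lerestr} and \ref{leext}, restriction is a morphism from $T$ to the moduli space of stable bundles on $\Gamma$, with image $T(\Gamma)$. We show that it is a closed embedding. Let $E\in T$, and form $G$ and $L$ from $F:=E_{|\Gamma}$. Since $h^0(E)\leq h^0(F)=\chi(E)$, we have $H^1(E)=0$. The slopes of $G/L$ are smaller than that of $E$. Thus
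$$\Ext^1(E,\OO_X)=0\qquad \mbox{and}\qquad \Hom(E,G/L)=0.$$
The map $E\rightarrow F$ therefore lifts to a non-zero map $E\rightarrow L$. It is an isomorphism, as both sheaves are stable with Mukai vector $v$. Hence $F$ determines $E$. The differential of the restriction map at $E$ is the composition
$$\Ext^1_X(E,L)\longrightarrow \Ext^1_X(E,G)\longrightarrow \Ext^1_X(E,F)=\Ext^1_{\Gamma}(F,F),$$
and both arrows are injective by the same two vanishing statements.
\end{proof}

\subsection{The Fourier-Mukai partner}

\begin{proof}[Proof of Theorem \ref{theoK3} {\rm (i)}]
We identify $T$ with $T(\Gamma)$. Let $\E$ be a twisted universal bundle on $X\times T$. Its restriction to $\Gamma\times T$ is a universal family of stable bundles. After tensoring $\E$ with a twisted line bundle from $T$, we may assume that this restriction is $\F$. By \cite{Mu1} and \cite{Ca}, the kernel $\E$ defines an equivalence
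$$\Phi: D^b(X)\longrightarrow D^b(T,\alpha),\qquad \Phi(\OO_p)=\E_p.$$
The bundles $\E_p$ are thus simple and pairwise non-isomorphic, and the Kodaira-Spencer maps $T_pX\rightarrow \Ext^1(\E_p,\E_p)$ are bijective. So $p\mapsto \E_p$ embeds $X$ as an open subset of the moduli space of simple $\alpha$-twisted sheaves.

It remains to identify the image. If $q\notin \Gamma$, then $\Ext^*(\F_p,\E_q)=\Ext^*(\OO_p,\OO_q)=0$ for all $p\in \Gamma$. Conversely, let $\G$ be a simple twisted sheaf with $\Ext^*(\F_p,\G)=0$ for all $p\in \Gamma$. The support of $P:=\Phi^{-1}(\G)$ misses the ample curve $\Gamma$, hence is finite. The complex $P$ is simple and has no self-extensions in negative degrees. By \cite[Lemma 4.5]{Hu1}, such a complex is a shift of some $\OO_q$. As $\G$ is a sheaf, $\G\cong \E_q$.
\end{proof}

\section{Second case: syzygies of a special linear series}\label{secsecond}

We now fix $A\in W(\Gamma)$ minimizing the Clifford index $\deg A-2h^0(A)+2$.

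\begin{lemm}\label{leline}
There is a globally generated line bundle $D$ on $X$ such that $D_{|\Gamma}\cong A$ and $H^0(X,D)\cong H^0(\Gamma,A)$. It satisfies $s<D\cdot H\leq 2s$ and $D^2\geq s-2$.
\end{lemm}

\begin{proof}
By minimality $A$ has no base point. If $K_{\Gamma}\otimes A^{\vee}$ had a base point $p$, then $A(p)$ and $K_{\Gamma}\otimes A^{\vee}(-p)$ would have smaller Clifford index than $A$. The first would lie in $W(\Gamma)$ if $\deg A<2s$, and the second if $\deg A=2s$. So $K_{\Gamma}\otimes A^{\vee}$ has no base point either.

The bundle $F:=A\oplus A$ is admissible and has at least $s+2$ sections. The sheaf $G$ is locally free by Lemma \ref{leG}, and it is the sum of two copies of the universal extension $G_A$ of $A$. By Proposition \ref{promain}, we have $L=D\oplus D$ for a saturated rank $1$ subsheaf $D\subseteq G_A$. Thus $D$ is a line bundle of degree greater than $s$, with $\chi(D)\geq h^0(A)$, and it maps non-trivially to $A$. In particular, $D\cdot H\leq 2s$ and $D^2\geq s-2$.

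Since $H^0(D-H)=H^2(D)=0$, the map $H^0(D)\rightarrow H^0(A)$ is bijective. As $A$ has no base point, $D_{|\Gamma}\cong A$ and the base locus of $|D|$ misses $\Gamma$. So $|D|$ has no fixed component, and therefore no base point by \cite[Corollary 3.2]{SD}.
\end{proof}

\begin{lemm}\label{lexi}
The class $\xi:=H-2D$ satisfies $0\leq \xi\cdot H\leq 4$ and $\xi^2\geq 2\,\xi\cdot H-8$. Every elliptic curve $M\subseteq X$ has $M\cdot D>8$.
\end{lemm}

\begin{proof}
The integer $a:=\xi\cdot H$ is even and lies in $[0,2s)$. The inequality $D^2\geq s-2$ reads $\xi^2\geq 2a-8$. Since $\xi^2\leq \frac{a^2}{4s}\leq \frac a2$, we get $a\leq 4$. The projections of $\xi$ and $M$ to the negative definite space $H^{\perp}$ have squares $\xi^2-\frac{a^2}{4s}\geq -8$ and $-\frac{(M\cdot H)^2}{4s}$ respectively. The Cauchy-Schwarz inequality gives
$$M\cdot \xi\leq \Bigl(\frac1s+\sqrt{\frac2s}\Bigr)M\cdot H\leq 0.105\, M\cdot H.$$
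Hence $2M\cdot D\geq 0.895\, M\cdot H>16$.
\end{proof}

\begin{lemm}\label{leN2}
The system $|D|$ maps $X$ birationally onto a projectively normal surface $\overline X$, of which $X$ is the minimal resolution. The ideal of $\overline X$ is generated by quadrics, and the syzygies among them are generated by linear ones.
\end{lemm}

\begin{proof}
Let $c$ be the Clifford index of a general curve in $|D|$. This curve has genus at least $100$. If $c\leq 2$, then by \cite{GL}, in the form given in \cite[Lemma 8.3]{Kn}, there is a smooth curve $M\subseteq X$ with $0\leq M^2\leq c+2$ and $M\cdot D=M^2+c+2\leq 8$. As $D^2\geq 198$, the Hodge Index Theorem forces $M^2=0$, in contradiction with Lemma \ref{lexi}. So $c\geq 3$.

The first assertion is now \cite[Theorem 6.1]{SD}. The surface $\overline X$ has the same graded Betti numbers as its general hyperplane section, which is a canonical curve of Clifford index at least $3$. The second assertion holds for such a curve, by the theorems of Petri and of Voisin \cite{Vo} and Schreyer \cite{Sc}.
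\end{proof}

\begin{proof}[Proof of Theorem \ref{theoK3} {\rm (ii)}]
By Lemma \ref{leline}, the surface $\overline X$ lies in $\PP\bigl(H^0(A)^{\vee}\bigr)$, and $X\rightarrow \overline X$ restricts on $\Gamma$ to the map given by $|A|$. In view of Lemma \ref{leN2}, it suffices to show that $U_A=I_{\overline X}(2)$.

The linear syzygies of $\overline X$ are linear syzygies of $(\Gamma,A)$, and they generate all syzygies among the quadrics containing $\overline X$. So for linearly independent $q_1,q_2\in I_{\overline X}(2)$, the Koszul syzygy $q_1\otimes q_2-q_2\otimes q_1$ lies in $\Sym^2H^0(A)\otimes U_A$. This proves $I_{\overline X}(2)\subseteq U_A$.

For the reverse inclusion, note that
$$I_{\Gamma,A}(2)/I_{\overline X}(2)\cong H^0(X,2D-H)=H^0(X,-\xi).$$
If $\xi\neq 0$, this space vanishes, because $\xi\cdot H\geq 0$. If $\xi=0$, then $I_{\Gamma,A}(2)=I_{\overline X}(2)\oplus \mathbb C\cdot q$. In a linear syzygy, the coefficient $l$ of $q$ satisfies $lq\in I_{\overline X}$. Since $\overline X$ is integral and non-degenerate, $l=0$. In both cases $U_A\subseteq I_{\overline X}(2)$.
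\end{proof}

\section{Reconstruction of the Enriques surface}\label{secenriques}

We first record that the constructions of Theorem \ref{theoK3} are compatible with isomorphisms.

\begin{coro}\label{corofunct}
If $(X,\Gamma)$ and $(X',\Gamma')$ satisfy the hypotheses of Theorem \ref{theoK3}, then every isomorphism $f:\Gamma\rightarrow \Gamma'$ extends uniquely to an isomorphism $X\rightarrow X'$.
\end{coro}

\begin{proof}
Transporting $(T(\Gamma),\F)$, respectively $A$, by means of $f$ yields an extension. For uniqueness, suppose that a non-trivial automorphism of $X$ fixes $\Gamma$ pointwise. It preserves the ample class $H$, so it has finite order, which we may assume to be prime. It is non-symplectic, because it fixes a curve. But a curve fixed by a non-symplectic automorphism of prime order has genus at most $10$, see \cite{AST}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoEnr}]
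Let $\pi:X\rightarrow S$ be the $K3$ cover and $\iota$ its involution. The curve $\Gamma=\pi^{-1}(C)$ is smooth and ample, of genus $2g-1$. By \cite[Corollary 2.7.1]{CD} one has $\phi(C)^2\leq C^2=2g-2$, hence $s=g-1\geq 200$.

Let $M\subseteq X$ be an elliptic curve and set $m:=\pi_*M$. Then $m\cdot C=M\cdot \Gamma$ and $2m^2=(M+\iota^*M)^2\geq 0$. If $m^2=0$, then $m\cdot C\geq \phi(C)$ by definition. If $m^2>0$, then $m\cdot C\geq \sqrt{C^2}\geq \phi(C)$ by the Hodge Index Theorem. So Theorem \ref{theoK3} applies to $(X,\Gamma)$.

By Corollary \ref{corofunct}, the automorphism of $X$ induced by the involution of $\Gamma$ is $\iota$, and $S=X/\iota$. Finally, let $(S',C')$ be another pair with $\phi(C')\geq 20$. An isomorphism between the two Prym curves lifts to an equivariant isomorphism $\Gamma\rightarrow\Gamma'$. Its extension $X\rightarrow X'$ is equivariant by uniqueness, so it descends to an isomorphism $(S,C)\cong (S',C')$.
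\end{proof}

\section{Further remarks}\label{secmisc}

For a very general Enriques surface one has $\Pic(X)=\pi^*\Num(S)$. Every elliptic pencil on $X$ then has degree at least $2\phi(C)$ on $\Gamma$. The reconstruction therefore works as soon as $\phi(C)\geq 10$ and $g\geq 201$, and the alternative in Theorem \ref{theoK3} can be read off the class of $C$.

\begin{prop}
Assume $\Pic(X)=\pi^*\Num(S)$, $\phi(C)\geq 10$ and $g\geq 201$. Then $W(\Gamma)\neq\emptyset$ if and only if there is a class $\xi_0\in \Num(S)$ with
$$\xi_0\equiv C \bmod 2,\qquad \xi_0\cdot C=0,\qquad \xi_0^2\in\{0,-2,-4\}.$$
\end{prop}

\begin{proof}
If $W(\Gamma)\neq\emptyset$, write the class of Lemma \ref{lexi} as $\xi=\pi^*\xi_0$. Then $\xi_0\equiv C \bmod 2$, so $\xi\cdot H=2\,\xi_0\cdot C$ is divisible by $4$. If $\xi\cdot H=4$, then $\xi^2\geq 0$, contradicting (\ref{eq20}). Thus $\xi\cdot H=0$ and $-8\leq \xi^2=2\xi_0^2\leq 0$. Conversely, given $\xi_0$, the class $D:=\frac12\pi^*(C-\xi_0)$ has $D\cdot H=2s$ and $D^2\geq s-2$, so $D_{|\Gamma}\in W(\Gamma)$.
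\end{proof}

The hyperplanes orthogonal to classes of square $-2$ or $-4$ form a locally finite arrangement in the positive cone. If the class of $C$ avoids them and is not divisible by $2$, we are in case (i), and $S$ is recovered from rank $2$ bundles as in Mukai's original program. If it is divisible by $2$, we are in case (ii).

\vskip 4pt

The generic injectivity theorem of \cite{CDGK} holds well below our bounds, which leaves the following problem.

\begin{question}
What is the smallest value of $\phi$ for which the construction of Theorem \ref{theoEnr} recovers a general polarized Enriques surface?
\end{question}

\end{document}
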